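\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\id}{id}

\title{Distance and routing labels for median graphs from sparse coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A distance labeling scheme gives each vertex of a graph a short string so that
the distance between two vertices can be read off their two strings. Chepoi,
Labourel, and Ratel proved that cube-free median graphs on $n$ vertices have
distance labels of $O(\log^3 n)$ bits, constructed in $O(n\log n)$ time and
decoded in constant time. We give a short, non-recursive proof, which also
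reduces the label size to the optimal $O(\log^2 n)$ bits. It rests on an
isometric embedding into an integer grid in which every vertex has few nonzero
coordinates. The same embedding gives their routing theorem, and distance
labels of $O(\log^4 n)$ bits for all median graphs.
\end{abstract}

\maketitle

\section{Introduction}

A labeling scheme spreads the description of a network over its nodes. Each node
receives a label, and a query about two nodes must be answered from their labels
alone. For distance queries, the best possible label size is $\Theta(\log^2 n)$
bits in trees and $\Theta(n)$ bits in arbitrary graphs \cite{Peleg,GPPR}. One
would therefore like to know which generalizations of trees still have short
labels.

Median graphs generalize both trees and hypercubes, and they also arise as the
1-skeletons of CAT(0) cube complexes and as the domains of event structures
\cite{BaCh}. Chepoi, Labourel, and Ratel \cite{CLR} proved that cube-free median
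graphs have distance labels of $O(\log^3 n)$ bits, with $O(n\log n)$
construction time and constant query time. Their scheme recursively splits the
graph into the fibers of the star of a centroid. Its analysis classifies the
fibers and the pairs of vertices, shows that the total boundary of a fiber is an
isometric tree on which each vertex has at most two imprints, and develops a
linear-time algorithm for these imprints. The proof given here needs none of
these steps.

The idea is as follows. Fix a root, and describe a vertex by the halfspaces that
contain it and avoid the root. The distance between two vertices is the number
of halfspaces on which their descriptions differ. Along a chain of nested
halfspaces, a vertex is described by one integer, so we look for a partition of
the halfspaces into chains such that each vertex meets few chains. Group the
halfspaces by their size, rounded down to a power of two. Two halfspaces of a
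group that lie in a third one of the same group must intersect, since each fills
more than half of it. In dimension $d$, pairwise intersecting halfspaces split
into $d$ chains by Dilworth's theorem, and a vertex lies in at most $d$ maximal
halfspaces of a group. Hence a vertex meets $O(d^2\log n)$ chains. This is the
whole argument for the label size. Constant query time for $d=2$ takes one more
observation: below the first group in which two vertices differ, the halfspaces
containing both are nested. We obtain the main theorem of \cite{CLR} with labels
of optimal size.

\begin{theorem}\label{thm:dist}
Cube-free median graphs on $n$ vertices admit a distance labeling scheme with
labels of $O(\log^2 n)$ bits. The labels are constructed in $O(n\log n)$ time,
and a distance is decoded in constant time.
\end{theorem}

Their routing theorem follows from the same coordinates.

\begin{theorem}\label{thm:rout}
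Cube-free median graphs on $n$ vertices admit a shortest-path routing labeling
scheme with labels of $O(\log^3 n)$ bits, constructed in $O(n\log n)$ time and
decoded in constant time.
\end{theorem}

In Theorem~\ref{thm:rout}, as is implicit in \cite{CLR}, appending an already
computed piece of $O(\log^2 n)$ bits to a label counts as one step (a pointer).
Theorem~\ref{thm:dist} needs no such convention. The first part of the proof
works in every dimension, and answers Questions~1 and~2 of \cite{CLR} in the
affirmative.

\begin{theorem}\label{thm:all}
A median graph of dimension $d$ on $n$ vertices embeds isometrically into some
$(\mathbb Z^N,\ell_1)$ so that each vertex has at most $d^2(1+\log_2 n)$ nonzero
coordinates. These graphs admit distance labels of $O(d^2\log^2 n)$ bits, which
is always $O(\log^4 n)$.
\end{theorem}

\section{Preliminaries}

\subsection{Basic notions}

Graphs $G=(V,E)$ are finite, simple, and connected, with $n\ge2$ vertices and
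shortest-path distance $d_G$. The graph is \emph{median} if for all $x,y,z\in V$
exactly one vertex $m(x,y,z)$ lies on a shortest path between each two of them.
Its \emph{dimension} is the largest $d$ such that $G$ contains a $d$-cube, so
$d\le\log_2 n$. It is \emph{cube-free} if $d\le2$. A set of vertices is
\emph{convex} if it contains every shortest path between two of its members. A
\emph{halfspace} is a nonempty convex set whose complement is nonempty and
convex. In a rooted forest, each node counts as one of its own ancestors.

We use two classical theorems.

\begin{theorem}[Mulder \cite{Mu}]\label{thm:mulder}
In a median graph, the two ends of each edge are separated by exactly one pair
of complementary halfspaces.
\end{theorem}

\begin{theorem}[Dilworth \cite{Di}]
A finite poset whose antichains have at most $d$ elements can be partitioned
into at most $d$ chains.
\end{theorem}

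\subsection{Distance and routing labeling schemes}

A scheme consists of an encoder, which sees $G$ and labels its vertices, and a
decoder, which sees only the labels of two vertices $u$ and $v$. A distance
decoder returns $d_G(u,v)$. For routing, the edges at each vertex come with
distinct numbers from $1$ to its degree, called \emph{ports}, which the encoder
may not change. Given $u\ne v$, a routing decoder returns the port at $u$ of the
first edge of some shortest $(u,v)$-path.

Running times refer to the standard word-RAM, with multiplication and with words
of $\Theta(\log n)$ bits. The following version of the fusion nodes of Fredman
and Willard \cite{FW} is our only other external tool. It is used only to make
the query time constant.

\begin{theorem}[P\u{a}tra\c{s}cu and Thorup \cite{PT}]\label{thm:fusion}
On a word-RAM with $w$-bit words, a set of $w^{O(1)}$ integers of $w$ bits can
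be maintained deterministically in linear space so that each of the following
takes constant time: inserting an element, counting the elements smaller than a
given integer, and finding the $i$th smallest element.
\end{theorem}

\section{Related work}

\subsection{Distance and routing labeling schemes}

Peleg \cite{Peleg} gave distance labels of $O(\log^2 n)$ bits for trees, and
Gavoille, Peleg, P\'erennes, and Raz \cite{GPPR} proved a matching lower bound.
Trees are cube-free median graphs, so the label size in Theorem~\ref{thm:dist}
is optimal up to a constant factor. This size was previously reached for
subclasses such as squaregraphs \cite{CDV}.

After \cite{CLR}, the closest work is that of Berg\'e, Ducoffe, and Habib
\cite{BDH}. They recursively split an arbitrary median graph, along balanced
halfspaces when possible, and obtain a distance oracle with labels of size
$O(\log^3 n)$ and query time $O(\log^4 n)$. As they point out, it is not a
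labeling scheme, because a query may read the labels of further vertices. We
know of no earlier polylogarithmic distance labeling scheme for all median
graphs.

\subsection{Median graphs}

Describing the vertices of a rooted median graph by sets of halfspaces is
standard. It extends Birkhoff's representation of distributive lattices; see
Barth\'elemy and Constantin \cite{BaCo}. In particular,
Lemmas~\ref{lem:closed} and~\ref{lem:width} below are known, and we include
their proofs for completeness. B\'en\'eteau, Chalopin, Chepoi, and Vax\`es
\cite{BCCV} compute all halfspace sizes in linear time. We give a direct
argument for the cube-free case, identifying parallel edges as they do.

The use of chains as grid coordinates goes back to Dilworth \cite{Di}. It
underlies the work of Eppstein \cite{Ep} and Cheng \cite{Cheng} on lattice
dimension, and the embedding of intervals of CAT(0) cube complexes into
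$\mathbb Z^d$ by Brodzki et al.\ \cite{BCGNW}. Eppstein also suggested that grid
embeddings might help in designing labeling schemes. These papers bound the total
number of coordinates, which can be linear in $n$ even for a tree. We bound
instead the number of nonzero coordinates of each vertex. To do so we transfer
to halfspaces the familiar device of ranking subtrees by the logarithm of their
size \cite{HT,CV}.

\section{Halfspaces in median graphs}\label{sec:general}

\subsection{Vertices as sets of halfspaces}

Let $G$ be a median graph of dimension $d$, and fix any vertex $r$. Let $\HH$ be
the set of halfspaces not containing $r$, ordered by inclusion, and put
$S(v)=\{H\in\HH: v\in H\}$. A shortest path cannot leave a convex set and return
to it, so Theorem~\ref{thm:mulder} gives
\begin{equation}\label{eq:dist}
d_G(u,v)=|S(u)\triangle S(v)|.
\end{equation}
Call $A\subseteq\HH$ \emph{closed} if every member of $\HH$ that contains a
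member of $A$ belongs to $A$. Each set $S(v)$ is closed.

\begin{lemma}\label{lem:closed}
For each $H\in\HH$ there is a vertex $g_H$ with
$S(g_H)=\{L\in\HH:L\supseteq H\}$. More generally, every closed subset of a set
$S(v)$ equals $S(x)$ for a unique vertex $x$.
\end{lemma}

\begin{proof}
By convexity, $m(x,y,z)$ lies in a halfspace if and only if at least two of
$x,y,z$ do. Hence $S(m(x,y,r))=S(x)\cap S(y)$, and intersecting the sets $S(x)$
over all $x\in H$ gives $g_H$. Likewise $S(m(x,y,v))=S(x)\cup S(y)$ whenever
$S(x),S(y)\subseteq S(v)$. This proves existence, since a closed set
$A\subseteq S(v)$ is the union of $S(r)=\varnothing$ and the sets $S(g_H)$ with
$H\in A$. Uniqueness follows from \eqref{eq:dist}.
\end{proof}

The vertices $g_H$ are distinct, so $|\HH|\le n$. If $S(y)$ is obtained from
$S(x)$ by adding one halfspace $H$, we say that the edge $xy$ \emph{crosses} $H$
and that $x$ is a \emph{predecessor} of $y$. Lemma~\ref{lem:closed} shows:
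\begin{enumerate}[(P1)]
\item The edges from $v$ to its predecessors cross exactly the minimal members
of $S(v)$.
\item If $S(u)\subseteq S(v)$, then the members of $S(v)\setminus S(u)$ crossed
by an edge at $u$ are exactly its maximal members.
\end{enumerate}

\begin{lemma}\label{lem:width}
An antichain of pairwise intersecting members of $\HH$ has at most $d$ members.
\end{lemma}

\begin{proof}
Let $H_1,\dots,H_t$ be such an antichain. Its members have a common vertex $v$.
Indeed, for $t\ge3$ choose by induction $x_i\in\bigcap_{j\ne i}H_j$ for
$i=1,2,3$, and take $v=m(x_1,x_2,x_3)$. Let $A$ consist of the members of $\HH$
that properly contain some $H_i$. The sets $A\cup J$ with
$J\subseteq\{H_1,\dots,H_t\}$ are distinct closed subsets of $S(v)$. By
Lemma~\ref{lem:closed} and \eqref{eq:dist}, they give a $t$-cube of $G$.
\end{proof}

\subsection{Sparse coordinates}

The \emph{rank} of $H\in\HH$ is $\rk(H)=\lfloor\log_2|H|\rfloor$, an integer
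between $0$ and $\ell=\lfloor\log_2 n\rfloor$. If $H$ is not maximal, choose as
its \emph{parent} a member of $\HH$ of least cardinality that properly contains
$H$. This makes $\HH$ a rooted forest $T$. Deleting the edges of $T$ that join
different ranks leaves subtrees, which we call \emph{blocks}. The root of a
block is its \emph{head}. It contains every halfspace of the block as a subset.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}[(a)]
\item The members of a block pairwise intersect, and they can be partitioned
into at most $d$ chains.
\item Each set $S(v)$ meets at most $d$ blocks of each rank.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $H,H'$ belong to a block of rank $i$ with head $K$. Both are subsets of
$K$ and $|H|+|H'|\ge2^{i+1}>|K|$, so they intersect. Now apply
Lemma~\ref{lem:width} and Dilworth's theorem.

(b) A head is not properly contained in a member of $\HH$ of its own rank, since
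its parent would then have that rank too. Thus the heads of a given rank form an
antichain, and by Lemma~\ref{lem:width} at most $d$ of them contain $v$. If
$S(v)$ meets a block, then the head of that block contains $v$.
\end{proof}

Fix a partition of each block into at most $d$ chains. Call these chains
\emph{axes}, and number them. The \emph{coordinate} of $v$ on an axis $C$ is
$x_C(v)=|S(v)\cap C|$. The \emph{table} of $v$ has rows $0,\dots,\ell$, where
row $i$ lists in order the pairs $(C,x_C(v))$ such that $C$ has rank $i$ and
$x_C(v)>0$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The set $S(v)\cap C$ consists of the $x_C(v)$ largest members of $C$. Hence
\eqref{eq:dist} becomes
\[
d_G(u,v)=\sum_C|x_C(u)-x_C(v)|.
\]
By Lemma~\ref{lem:blocks}, each row of a table has at most $d^2$ pairs, and each
pair takes $O(\log n)$ bits. Label each vertex by its table.
\end{proof}

For $d\le2$ this already gives the label size in Theorem~\ref{thm:dist}. What
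remains is to bound the running times.

\section{Halfspaces in cube-free median graphs}\label{sec:cubefree}

From now on $G$ is cube-free, so each row has at most four pairs. Given vertices
$u$ and $v$, let $c_i$ be the number of members of $S(u)\cap S(v)$ of rank $i$.
It is the sum of $\min\{x_C(u),x_C(v)\}$ over the axes of rank $i$, so any one
$c_i$ can be read from the two tables in constant time. We show that two of
these numbers are enough for a query.

For $H\in S(v)$, define the \emph{tail}
\[
B(v,H)=\{L\in S(v):\ \rk(L)<\rk(H)\text{ and }L\not\subseteq H\}.
\]
The next lemma plays the role of the fact, central in \cite{CLR}, that
boundaries in cube-free median graphs are trees.

\begin{lemma}\label{lem:tail}
A nonempty tail is a chain $B_1\supsetneq\dots\supsetneq B_q$ in which $B_i$ is
the parent of $B_{i+1}$ in $T$ for all $i<q$.
\end{lemma}

\begin{proof}
Every member of $B(v,H)$ contains $v$ and is incomparable with $H$. By
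Lemma~\ref{lem:width}, any two members are therefore comparable. The parent $P$
of $B_{i+1}$ satisfies $B_{i+1}\subsetneq P$ and $|P|\le|B_i|$. These conditions
put $P$ in the tail, and then force $P=B_i$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $H\in S(v)\setminus S(u)$ have rank $k$, and let $B_1,\dots,B_q$ be the tail
$B(v,H)$. Among the ancestors of $B_q$ in $T$, let $K$ be the lowest head that
contains $u$. If the tail is empty, or $K$ does not exist, or
$\depth(K)<\depth(B_1)$, then $\sum_{i<k}c_i=0$. Otherwise,
\[
\sum_{i<k}c_i=\depth(K)-\depth(B_1)+c_{\rk(K)}.
\]
\end{lemma}

\begin{proof}
A halfspace containing $u$ is not a subset of $H$. So the sum counts exactly the
members of the tail that contain $u$, and these form an initial segment
$B_1,\dots,B_t$. If $t=0$, then $K$ cannot belong to the tail, and one of the
three listed cases occurs.

Suppose that $t>0$. The head of the block of $B_t$ contains $B_t$ and has the
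same rank, so it is some $B_s$ with $s\le t$. None of $B_{s+1},\dots,B_t$ is a
head, and none of $B_{t+1},\dots,B_q$ contains $u$. Hence $K=B_s$ and
$\depth(K)-\depth(B_1)=s-1$. The halfspaces $B_1,\dots,B_{s-1}$ have larger rank
than the head $K$, so $c_{\rk(K)}=t-s+1$.
\end{proof}

\section{Distance labeling scheme for cube-free median graphs}

\subsection{Ancestor queries in trees}

The decoder performs two searches, both of the following standard kind.

\begin{lemma}\label{lem:ancestor}
The nodes of a rooted forest of size $n^{O(1)}$ can be given $O(\log n)$-bit
names in linear time so that the following holds. Any set $X$ of $O(\log n)$
nodes, each carrying $O(1)$ words of data, can be stored in $O(\log n)$ time and
words in a structure that, given the name of a node, returns in constant time
the data of its lowest ancestor in $X$, or reports that there is none.
\end{lemma}

\begin{proof}
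Run a depth-first search and name each node by its entry time. The ancestors of
$y$ are the nodes whose interval from entry time to exit time contains the name
of $y$. So the answer depends only on how many of the $2|X|$ entry and exit
times of $X$ are at most this name. Store these times by
Theorem~\ref{thm:fusion}, and tabulate the $2|X|+1$ answers by scanning the
times in order with a stack.
\end{proof}

We apply the lemma to $T$ and to one more tree. Read the table of each vertex as
a word whose letters are its rows $\ell,\ell-1,\dots,0$, and let $D$ be the trie
of these $n$ distinct words. Let $\id(v)$ be the name of the leaf of $v$ in $D$.
If $u\ne v$ and the lowest common ancestor of their leaves has depth $h$, then
$\ell-h$ is the largest rank at which their tables differ.

\subsection{Encoding}

The label of $v$ consists of:
\begin{enumerate}[(1)]
\item its table and, for each $i$, the number $n_i(v)$ of members of $S(v)$ of
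rank at most $i$;
\item for each axis $C$ in its table, the name of the lower end and the depth of
the upper end of the tail $B(v,H)$, where $H$ is the smallest member of $C$
containing $v$ (or a mark that this tail is empty);
\item $\id(v)$ and the structure of Lemma~\ref{lem:ancestor} for the ancestors
of its leaf in $D$, a node of depth $h$ carrying the value $\ell-h$;
\item the structure of Lemma~\ref{lem:ancestor} for the heads in $T$ that
contain $v$, each carrying its depth and rank.
\end{enumerate}
By Lemma~\ref{lem:blocks}, each part takes $O(\log n)$ words, so the label has
$O(\log^2 n)$ bits. Rows are padded to a common length and can be accessed by
rank.

\subsection{Distance queries}

If $\id(u)=\id(v)$, the decoder returns $0$. Otherwise it proceeds as follows.
\begin{enumerate}[(i)]
\item Query part (3) of $u$ with $\id(v)$ to find the largest rank $k$ at which
the tables differ.
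\item Pick an axis $C$ of rank $k$ with $x_C(u)\ne x_C(v)$. Exchange $u$ and $v$
if necessary so that $x_C(u)<x_C(v)$. Then the smallest member $H$ of $C$
containing $v$ does not contain $u$.
\item Read the entry for $B(v,H)$ in part (2) of $v$. Unless the tail is empty,
query part (4) of $u$ with its lower end. Obtain $t=\sum_{i<k}c_i$ from
Lemma~\ref{lem:count}.
\item Return $n_k(u)+n_k(v)-2(c_k+t)$.
\end{enumerate}
Each step takes constant time. The sets $S(u)$ and $S(v)$ agree in all ranks
above $k$, so the returned value is $|S(u)\triangle S(v)|=d_G(u,v)$.

\subsection{The efficient implementation of the encoding}

Order the vertices by a breadth-first search (BFS) from $r$. By (P1) and
Lemma~\ref{lem:width}, each vertex $v\ne r$ has one or two predecessors. In
particular $|E|<2n$. Halfspaces are handled by name, and their vertices are
never listed.

\subsubsection{Halfspaces and their sizes}
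In BFS order, we find the halfspace crossed by each edge. If $v$ has one
predecessor, then $S(v)$ has a single minimal member $H$. Thus $v=g_H$, and we
use $v$ to refer to $H$. If $v$ has two predecessors $y$ and $y'$, they have a
unique common predecessor $z=b(v)$, given by $S(z)=S(y)\cap S(y')$. Opposite
edges of the square $zyvy'$ cross the same halfspace, and the two edges at $z$
have already been treated.

Let $\sigma(z)$ be the number of vertices $w$ with $S(z)\subseteq S(w)$. Then
$|H|=\sigma(g_H)$, and
\[
\sigma(z)=1+\sum_{y:\ z\text{ is a predecessor of }y}\sigma(y)
\;-\sum_{v:\ b(v)=z}\sigma(v).
\]
Indeed, if $S(z)\subsetneq S(w)$, then $S(w)\setminus S(z)$ has one or two
maximal members. By (P2) and Lemma~\ref{lem:closed}, the two sums count $w$ once
and not at all in the first case, and twice and once in the second. Evaluating
the formula in reverse BFS order gives all sizes and ranks in $O(n)$ time.

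\subsubsection{The forest and the axes}
For $v\ne r$, let $\mu(v)$ be a member of $S(v)$ of least cardinality. By (P1)
it is found on an edge from $v$ to a predecessor. If $y$ is the predecessor of
$g_H$, then $S(y)$ consists of the members of $\HH$ that properly contain $H$.
So $H$ is a root of $T$ if $y=r$, and otherwise we take $\mu(y)$ as its parent.
This gives $T$ and its blocks.

Two incomparable members $H,H'$ of a block intersect. By
Lemma~\ref{lem:closed}, $S(g_H)\cup S(g_{H'})$ is then some $S(v)$, whose
minimal members are $H$ and $H'$. We can therefore list all such pairs by
inspecting the edges from each vertex to its predecessors. These pairs form a
graph on $\HH$ with at most $n$ edges, which is bipartite by
Lemma~\ref{lem:blocks}(a). Any 2-coloring of it splits each block into at most
two axes. All this takes $O(n)$ time.

\subsubsection{The labels}
We compute parts (1) and (2) in BFS order, starting from the empty table of $r$.
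For $v\ne r$, let $L=\mu(v)$, and let $y$ be the predecessor with
$S(y)=S(v)\setminus\{L\}$. Copy parts (1) and (2) of $y$. Increase by one the
coordinate on the axis of $L$ and the numbers $n_i$ with $i\ge\rk(L)$, and mark
the tail for this axis as empty. On any other axis $C$ in the table, $y$ and $v$
have the same smallest halfspace $H$. Its tail gains $L$ as a new lower end if
$\rk(L)<\rk(H)$ and $L\not\subseteq H$, and is unchanged otherwise. This is
tested in constant time, because
\[
L\subseteq H\iff g_L\in H\iff x_C(g_L)\ge x_C(v),
\]
and $g_L$ is $v$ or an earlier vertex. Each vertex thus costs $O(\log n)$ time.

A row consists of $O(1)$ integers at most $n$. Hence each level of $D$ is built
in $O(n)$ time by radix sorting the vertices by their current node and their
next row. The heads containing $v$ are those of the blocks of the axes in its
table, so Lemma~\ref{lem:ancestor} gives parts (3) and (4) in $O(\log n)$ time
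per vertex. The total time is $O(n\log n)$, and Theorem~\ref{thm:dist} is
proved.\qed

\section{Routing labeling scheme for cube-free median graphs}

By \eqref{eq:dist}, an edge at $u$ leads toward $v$ exactly when it crosses a
member of $S(u)\triangle S(v)$. The source cannot store all its ports. Following
\cite{CLR}, we let the target store the ports at some of its projections.

Let $C$ be an axis with $x_C(v)>0$, and let $H_C$ be its largest member. By
Lemma~\ref{lem:closed}, there is a vertex $\gamma_C(v)$ with
\[
S(\gamma_C(v))=\{L\in S(v):L\not\subseteq H_C\},
\]
and by (P2) it has an edge crossing $H_C$. The \emph{record} of $v$ contains its
distance label and the port, axis, and rank of each edge to a predecessor. For
each axis $C$ in its table, the record also contains:
\begin{enumerate}[(a)]
\item the port of the edge at $v$ that increases $x_C$, if there is one;
\item $\id(\gamma_C(v))$ and the port at $\gamma_C(v)$ of the edge crossing
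$H_C$.
\end{enumerate}
The routing label of $v$ consists of the records of $v$ and of the $O(\log n)$
vertices $\gamma_C(v)$. It has $O(\log^3 n)$ bits.

For $S(u)\subsetneq S(v)$, the following constant-time procedure
$\textsc{Try}(u,v)$ uses only the records of $u$ and $v$. Find the largest rank
$k$ at which the tables differ, and examine the axes $C$ of rank $k$ with
$x_C(u)<x_C(v)$. If $u$ stores a port (a) for one of them, return it. If
$u=\gamma_C(v)$ for one of them, return the port (b) stored by $v$. Otherwise,
fail. Any returned edge crosses a member of $S(v)\setminus S(u)$.

\begin{lemma}\label{lem:try}
If $\textsc{Try}(u,v)$ fails, then $S(v)\setminus S(u)$ is not a chain, and
there is an axis $C$ of rank $k$ with $x_C(u)=0<x_C(v)$ such that
$S(\gamma_C(v))\setminus S(u)$ is a chain.
\end{lemma}

\begin{proof}
Let $H$ be a member of $S(v)\setminus S(u)$ of largest cardinality, and let $C$
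be its axis. Then $\rk(H)=k$, and by (P2) an edge at $u$ crosses $H$. Since $u$
does not store its port, $x_C(u)=0$. Hence $H=H_C$. As $u\notin H$, we have
$S(u)\subseteq S(\gamma_C(v))$, and the inclusion is strict because the
procedure failed. Every member of the nonempty set
$S(\gamma_C(v))\setminus S(u)$ is incomparable with $H$. This proves the first
assertion, and Lemma~\ref{lem:width} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rout}]
Let $u\ne v$. If an edge from $u$ to a predecessor decreases a coordinate $x_C$
with $x_C(u)>x_C(v)$, the decoder returns its port. Otherwise all minimal
members of $S(u)$ contain $v$, so $S(u)\subsetneq S(v)$, and the decoder runs
$\textsc{Try}(u,v)$. If this fails, it runs $\textsc{Try}(u,\gamma_C(v))$ for
the at most four axes $C$ of rank $k$ with $x_C(u)=0<x_C(v)$. Each of them
satisfies $S(u)\subsetneq S(\gamma_C(v))\subseteq S(v)$, so any returned port is
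correct. By the second assertion of Lemma~\ref{lem:try}, one of the sets
$S(\gamma_C(v))\setminus S(u)$ is a chain. By the first assertion, the
corresponding call succeeds.

To build the records, fill in the entries (a) by scanning the edges, and the
entries (b) in BFS order as follows. Given $v$ and $C$, some edge from $v$ to a
predecessor $y$ crosses a halfspace $L\subseteq H_C$, and such an edge is
recognized by $x_C(g_L)>0$. If $L=H_C$, then $\gamma_C(v)=y$ and the required
edge is $yv$. Otherwise $\gamma_C(v)=\gamma_C(y)$, and we copy the entry of $y$.
Thus all records, and all labels as lists of pointers to records, are built in
$O(n\log n)$ time. (Writing out separate copies takes time linear in their total
size of $O(n\log^2 n)$ words.)
\end{proof}

\section{Conclusion}

Median graphs have short distance labels because halfspaces of similar size
inside a common one must intersect, and intersecting halfspaces form few chains.
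Cube-freeness was used only for the running times and for routing. In higher
dimension a tail need not be a chain, and we decode distances by comparing whole
tables, in $O(d^2\log n)$ time. This leaves two questions.

\begin{question}
For each fixed $d\ge3$, do median graphs of dimension $d$ have distance labels
of $O(\log^2 n)$ bits with constant query time?
\end{question}

\begin{question}
Where between $\log^2 n$ and $\log^4 n$ does the optimal size of distance labels
for all median graphs lie?
\end{question}

\end{document}
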